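# How much can any matter radiate from within the light ring?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded amount, provided that it stays strictly inside. Cheung found numerically that, for a geodesic plunge into a black hole of spin $\chi\le0.95$, the waves sourced within the prograde light ring peak at $\lesssim10\%$ of the full waveform, with or without a rational filter. I prove an explicit bound on the spectrum sourced within any radius $r_c$ below the light ring. It holds for every subextremal spin, every harmonic, and any matter made of particles that may collide, decay or explode. It is gauge invariant when applied to two possible fates of the same body, and it limits every method of data analysis. The bound vanishes linearly at the horizon with an optimal coefficient. The light ring is exactly the radius at which such a bound ceases to exist, although the band-limited peak amplitude stays bounded there. For the geodesic plunge I also solve the limit $\chi\to1$ by matched asymptotics. There, $4.2\%$ of the fundamental mode is sourced within the light ring, and the ratio of peak amplitudes is $O[(1-\chi)^{1/12}]$ for every rational filter.

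---

The waves from a small body falling into a Kerr black hole (BH) obey the Teukolsky equation [1,2] and end in quasinormal modes (QNMs). A rational filter [3] removes chosen QNMs and leaves a few cycles, called the direct wave, that have been proposed as a probe of the horizon [4,5].

Cheung [6] tested this proposal by turning on the source only after the body crosses the prograde light ring $r_{\rm LR}$. For the plunge from the innermost stable circular orbit (ISCO), the resulting $\ell m=22$ wave peaks at $\lesssim10\%$ of the full one, once a burst caused by the cut is set aside.

Later work has refined this picture:

- Vélez-Tartajo, Cardoso and Redondo-Yuste [7] considered a scalar charge on a prescribed path in Schwarzschild. They found that the part sourced inside $r_c$ scales as $r_c-2M$ (see also Ref. [8]).
- Laeuger et al. [9] found the unfiltered inner part to lie a factor of about five below the outer part at moderate spin. They also showed that a different filter makes the inner part dominate at late times.
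- The pure horizon frequencies have been shown to cancel from the waveform [10,11].

The estimates in Refs. [6,7,9] assume a given trajectory. But the reason to probe the near-horizon region is that we do not know what happens there. I therefore ask how large the inner signal can be, whatever the matter does.

What should count as "whatever the matter does"? I work to first order in the perturbation, with $G=c=1$. By *matter* I mean particles of mass $\mu\ge0$ that follow future-directed geodesics between pointlike interactions. The interactions conserve four-momentum and are finite in number in any finite time, but are otherwise arbitrary. The region $r<r_c$ is initially empty.

I define $h^{\rm in}$ as the strain obtained by keeping only the parts of the worldlines with $r<r_c$. This is a sharp version of the cut in Ref. [9]. Reference [6] instead windows the differentiated Teukolsky source, which differs by terms supported at the cut.

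A cut source is not conserved, so $h^{\rm in}$ involves a convention. To remove it, compare two histories that agree outside $r_c$, such as a body that falls in intact and one that explodes on the way. The difference $\delta h$ of their waveforms is sourced by a conserved stress tensor and is gauge invariant. It equals the difference of their $h^{\rm in}$, so any bound on $h^{\rm in}$ also bounds $\delta h$.

The main tool is a quantity that matter inside the light ring can only lose. Let $a=\chi M$, $\Delta=(r-r_+)(r-r_-)$ and $\Sigma=r^2+a^2\cos^2\theta$. An overdot denotes the Mino-time derivative $d/d\tau=\Sigma p^\alpha\partial_\alpha$. For a particle of energy $E$ and angular momentum $L$, define

$$
\begin{gathered}
\mathcal P=(r^2+a^2)E-aL,\qquad P=\mathcal P+\dot r,\qquad \bar P=\mathcal P-\dot r,\qquad Q=P/\sqrt\Delta,\\
b=\frac{L}{\sin\theta}-aE\sin\theta,\qquad \zeta=p_\theta-ib,\qquad U=\mu^2\Sigma+|\zeta|^2 .
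\end{gathered}\tag{1}
$$

Here $P=-2\Sigma\,n\cdot p$, where $n$ is the ingoing Kinnersley null vector. Thus $P\ge0$, and the sum of $P$ is conserved in every interaction.

The mass shell condition is $P\bar P=\Delta U$, and $U-\mu^2r^2$ is Carter's constant. The radial equation is therefore $\ddot r=2rE\mathcal P-(r-M)U-\Delta\mu^2r$. Using $\dot{\mathcal P}=2rE\dot r$ and $\Sigma E=\mathcal P+ab\sin\theta$ gives

$$
\begin{aligned}
\dot P&=\frac r\Sigma\left(P^2+\Delta|\zeta|^2+2abP\sin\theta\right)-(r-M)U\\
&\le\nu\,(Q^2+|\zeta|^2)-(r-M)U,\qquad\quad \nu\equiv\frac{\Delta+a\sqrt\Delta}{r}.
\end{aligned}\tag{2}
$$

The second line uses $r/\Sigma\le1/r$ and $2|b|Q\le Q^2+|\zeta|^2$. The margin between loss and gain is

$$
g(r)\equiv r-M-2\nu=M-\frac{(a+\sqrt\Delta)^2}{r}. \tag{3}
$$

This function decreases with $r$, because $d\sqrt\Delta/dr\ge1$ and $a+\sqrt\Delta<2r$. It equals $r_+-M$ at the horizon. It vanishes when $r^2-3Mr+2a\sqrt{Mr}=0$, which is the equation of the prograde light ring. For Schwarzschild, $g=3M-r$.

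Let $\Pi$ be the sum of $P$ over all inward crossings of $r=r_c$. If a single body enters, $\Pi=\Delta U/\bar P$ evaluated at $r_c$.

**Lemma.** *For $r_c\le r_{\rm LR}$, the sum of $P$ over the particles in $r_+<r<r_c$ never exceeds $\Pi$. Moreover, summing over all worldlines in that region,*

$$
\sum\int g\,|\zeta|^2d\tau\le\Pi,\qquad \sum\int g\,Q^2d\tau\le\Pi . \tag{4}
$$

*Proof.* Choose any $G(r)$ with $\nu\le G\le r-M-\nu$, which is possible because $g\ge0$. Set $W=\exp\int_r^{r_c}2G\,dr/\Delta\ge1$. Since $2\dot r=P-\bar P$, we have $P\dot W=-WG(Q^2-U)$. Equation (2) and $U\ge|\zeta|^2$ then give

$$
\frac{d(WP)}{d\tau}\le-W\left[(G-\nu)Q^2+(r-M-\nu-G)|\zeta|^2\right]. \tag{5}
$$

Integrate over all worldline segments up to a time $t$. The endpoint terms cancel at interactions, and inward crossings supply $\Pi$. The remaining endpoints lie on outward crossings or on the final slice, and there $WP\ge P\ge0$. This proves the first claim. Taking $G=\nu$ or $G=r-M-\nu$, and letting $t\to\infty$, proves Eq. (4). ∎

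This is a multiplier argument of the redshift and Morawetz type [12,13]. The multipliers used for collisionless matter in Ref. [13] involve Carter's constant. The one here is linear in momentum, which is why it survives collisions. It controls $Q$ and $\zeta$, the only momentum components that enter the Teukolsky source.

At distance $D$ and retarded time $u$, write

$$
h_+-ih_\times=\sum_{\ell m}\int\frac{d\omega}{2\pi}\,\tilde h_{\ell m}(\omega)\,\frac{S(\theta)e^{im\phi}}{\sqrt{2\pi}}\,e^{-i\omega u},
$$

where $S$ is the spin $-2$ spheroidal harmonic with $\int S^2\sin\theta\,d\theta=1$. Let $\kappa$ and $\Omega_{\rm H}$ be the surface gravity and angular velocity of the horizon, and let $k=\omega-m\Omega_{\rm H}$. Let $\Gamma_{\ell m}(\omega)$ be the greybody factor. The ratio $\Gamma_{\ell m}/(\omega k)$ is positive and finite for real $\omega\ne0$, by mode stability on the real axis [14].

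**Theorem.** *Let $0\le\chi<1$ and $r_+<r_c<r_{\rm LR}$. For any matter, any $\ell m$ and any real $\omega\ne0$,*

$$
D\,|\tilde h^{\rm in}_{\ell m}(\omega)|\le\left[\frac{4\pi\,\Gamma_{\ell m}(\omega)}{Mr_+\,\omega k}\right]^{1/2}\mathcal C\;\frac{\Pi}{g(r_c)} . \tag{6}
$$

*The factor $\mathcal C$ is given explicitly in Eq. (N8). It does not depend on the matter, and it tends to $\max_\theta|S|$ as $r_c\to r_+$. The gauge-invariant difference $\delta\tilde h_{\ell m}$ is at most twice this bound.*

*Proof.* The Appendix shows that $D|\tilde h^{\rm in}_{\ell m}|$ equals the square root in Eq. (6) times $|\mathcal J|$, where $\mathcal J$ is a worldline integral obeying

$$
|\mathcal J|\le\sum\int\left(c_0|\zeta|^2+2c_1Q|\zeta|+c_2Q^2\right)d\tau,\qquad c_0+2c_1+c_2=\mathcal C .
$$

Apply Eq. (4), the inequality $g\ge g(r_c)$, and $2Q|\zeta|\le Q^2+|\zeta|^2$. ∎

No burst has been removed in this bound. For a body that would cross the horizon with $\mathcal P>0$,

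$$
\frac{\Pi}{g(r_c)}\simeq\left.\frac{U}{\mathcal P}\right|_{r_+}(r_c-r_+)\qquad(r_c\to r_+). \tag{7}
$$

The linear law of Ref. [7] is therefore an upper limit for gravitational waves from any matter, at any subextremal spin.

Can the coefficient be lowered? Let a body with $\zeta=0$ reach $r_c$ at polar angle $\theta_0$. Let it decay there into two photons that each carry half of $P$ and $\bar P$, and have opposite $\zeta$. Near the horizon, Eq. (2) becomes $\dot P\simeq-(r_+-M)|\zeta|^2$. Each photon has $P\propto r-r_+$, and by Eq. (N5) its phase factor is $\propto(r-r_+)^{-ik/\kappa}$. Up to a common phase,

$$
\mathcal J\simeq S(\theta_0)\,\frac{\zeta^2}{|\zeta|^2}\,\frac{\Pi}{r_+-M}\,\frac{1}{1-ik/\kappa}. \tag{8}
$$

With $\theta_0$ at the maximum of $|S|$, the ratio of the two sides of Eq. (6) tends to $\kappa/\sqrt{\kappa^2+k^2}$. The linear law is thus attained at every frequency, and the coefficient is attained as $k\to0$. Turning the decay axis by $90^\circ$ reverses the sign of $\zeta^2$, so the factor of two for $\delta h$ is optimal as well.

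The theorem limits more than the rational filter. Consider finitely many harmonics, observed in a band $0<\omega_1\le|\omega|\le\omega_2$ with stationary Gaussian noise. The optimal signal-to-noise ratio (SNR) $\rho$ of $\delta h$ is a weighted $L^2$ norm of $\delta\tilde h$. Equation (6) therefore bounds $\rho$ by a computable multiple of $\Pi/g(r_c)$.

By the Neyman–Pearson lemma, any test between the two histories has error probabilities that sum to at least ${\rm erfc}[\rho/(2\sqrt2)]$. This covers every filter, time window and nonlinear statistic, including the filter of Ref. [9]. Learning anything about the fate of the body below $r_c$ requires the SNR of the event to grow at least as $1/(r_c-r_+)$.

What happens at the light ring itself, where $g=0$? The peak amplitude, which is the measure used in Ref. [6], stays under control.

**Corollary.** *Let $0\le\chi<1$, and let $\hat h^{\rm in}_{\ell m}(u)$ be the inner waveform after any smooth filter supported in the band. Then $D\sup_u|\hat h^{\rm in}_{\ell m}|\le C\,\Pi$ for all matter and all $r_c\le r_{\rm LR}$. The constant $C$ depends only on the BH, the harmonic and the filter.*

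The proof is in the Appendix. The spectrum and the SNR, in contrast, have no bound at $r_c=r_{\rm LR}$.

To see this, let the body of Ref. [6] decay into two photons at $r=r_{\rm LR}-\eta$. Aim one along the equatorial geodesic that spirals inward from the circular photon orbit. Its energy stays finite and nonzero as $\eta\to0$, and the other photon moves inward. Neither can turn around, because Eq. (2) gives $\ddot r\le-gU$ wherever $\dot r=0$.

The first photon orbits for a time $\propto\ln(1/\eta)$ and radiates coherently at $m$ times the light-ring frequency. In any harmonic in which a circular photon orbit radiates, as it does at large $\ell=m$ [15], both the height of this spectral line and $\rho^2$ grow as $\ln(1/\eta)$. Meanwhile $\Pi$ is fixed. The range $r_c<r_{\rm LR}$ in the theorem therefore cannot be enlarged. The small SNR found at the light ring in Ref. [6] relies on the assumed motion, whereas deeper in, no such assumption is needed.

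I now return to the geodesic ISCO plunge and take $\chi\to1$, beyond the spins covered in Ref. [6]. Full waveforms in this limit were obtained in Refs. [16–18], and what I add is the split at the light ring. The following results hold at leading order in matched asymptotic expansions, and I do not give error constants for them.

Set $M=\mu=1$, $\epsilon=\sqrt{1-\chi^2}$ and $z=(r-r_+)/(r_+-r_-)$. The light ring tends to $z_{\rm LR}=1/\sqrt3-1/2\approx0.0774$. The fundamental mode has $\omega\simeq m/2-\epsilon(\delta+i/2)/2$, with $\delta=2.0509$ for $\ell=m=2$ [19]. The Appendix shows that the amplitude of this mode sourced below $z_c$ is proportional to

$$
\begin{aligned}
I(z_c)=\int_0^{z_c}&dz\;z^{\alpha-1}(1+z)^\beta e^{-3imz/2}\\
&\times\left[\alpha(\alpha+1)-4i(\alpha+1)\frac{S_1}{S}\,w-4\,\frac{S_2-2iS_1}{S}\,w^2\right].
\end{aligned}\tag{9}
$$

Here $w=z/(1+z)$, $\alpha=\frac12+i(\delta-m)$ and $\beta=-\frac12+i(\delta+m)$. The angular derivatives $S_1$ and $S_2$ are defined in the Appendix and evaluated on the equator. For the $220$ mode,

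$$
\left|\frac{A^{\rm in}_{220}}{A^{\rm full}_{220}}\right|\to\left|\frac{I(z_{\rm LR})}{I(\infty)}\right|\approx\frac{0.483}{11.44}\approx4.2\% . \tag{10}
$$

This compares the same mode at the same time, so it is a stricter measure than a ratio of maxima.

The ratio of maxima goes to zero. Fix a band that contains $\omega=1$ in its interior. Take any smooth filter $\mathcal F$ supported in the band, with $|\mathcal F|\le1$ and with $|\mathcal F|=1$ at the ISCO wave frequency. A rational filter with any number of modes, followed by a band-pass, is of this type. Then

$$
\frac{\sup_u|\hat h^{\rm in}_{22}|}{\sup_u|\hat h^{\rm full}_{22}|}=O(\epsilon^{1/6})=O\!\left[(1-\chi)^{1/12}\right], \tag{11}
$$

uniformly in $\mathcal F$. Both limits are approached slowly, since corrections to the trajectory are of relative order $\epsilon^{1/3}$.

These results have limits. The constant in the corollary is not evaluated, so the figure of $10\%$ at $\chi=0.7$ remains the numerical result of Ref. [6]. Equation (10) refers to the worldline cut defined above. The theorem does not cover matter under tension or changes to the background geometry, such as a reflecting surface. Like all first-order results, it need not hold quantitatively for comparable masses.

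## Appendix: Notes on the derivations

*The amplitude:* let $K=(r^2+a^2)\omega-am$, $\varrho=(r-ia\cos\theta)^{-1}$ and $\sigma=a\sin\theta$. Define

$$
\mathcal D=\partial_r-\frac{iK}{\Delta},\qquad \mathcal L_s=\partial_\theta-\frac{m}{\sin\theta}+a\omega\sin\theta+s\cot\theta ,
$$

and set $S_1=\mathcal L_2S$ and $S_2=\mathcal L_1S_1$, both of which are bounded on the sphere. Primes denote $\partial_r$.

Write the ingoing radial solution as $R=\Delta^2e^{-i\vartheta}\Phi$, with $\vartheta'=K/\Delta$ and $\Phi(r_+)=1$. Define $\Phi_1$ and $\Phi_2$ by $\mathcal DR=\Delta e^{-i\vartheta}\Phi_1$ and $\mathcal D^2R=e^{-i\vartheta}\Phi_2$. With $\lambda$ the usual separation constant [2], the radial Teukolsky equation becomes

$$
\begin{gathered}
\Phi_1=(2\Delta'-2iK)\Phi+\Delta\Phi',\qquad \Phi_1'=(\lambda+6i\omega r)\Phi,\\
\Phi_2=(\Delta'-2iK)\Phi_1+\Delta\Phi_1' .
\end{gathered}\tag{N1}
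$$

In particular, $\Phi_2(r_+)=16M^2r_+^2(\kappa-ik)(2\kappa-ik)$.

Let $B$ be the coefficient of $r^{-1}e^{-i\omega r_*}$ in $R$ at infinity, and let $X=SR$. The Green's function solution [2], with the derivatives in the source integrated by parts, is

$$
\begin{aligned}
D\tilde h_{\ell m}=\frac{\sqrt{2\pi}}{i\omega^3B}\int&\frac{\sqrt{-g}\,d^4x}{\Sigma}\,e^{i\omega t-im\phi}\Big\{\frac{\bar\varrho\,T_{\bar m\bar m}}{\varrho^2}\,\mathcal D[\varrho^{-4}\mathcal D(\varrho^3X)]
+\frac{2T_{nn}}{\varrho^2\bar\varrho\Delta^2}\,\mathcal L_1[\varrho^{-4}\mathcal L_2(\varrho^3X)]\\
&+\frac{\sqrt2\,T_{n\bar m}}{\varrho^2\bar\varrho^2\Delta}\Big(\mathcal D[\varrho^{-4}\bar\varrho^2\mathcal L_2(\varrho^3X)]+\mathcal L_2[\varrho^{-4}\bar\varrho^2\mathcal D(\varrho^3X)]\Big)\Big\},
\end{aligned}\tag{N2}
$$

where $\sqrt{-g}$ is the metric volume factor. Each particle has $p_n=-P/(2\Sigma)$ and $p_{\bar m}=\varrho\zeta/\sqrt2$. Expanding with $\varrho'=-\varrho^2$ and $\partial_\theta\varrho=-i\sigma\varrho^2$ gives

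$$
D\tilde h_{\ell m}=\frac{\sqrt{\pi/2}\;\Phi_2(r_+)}{i\omega^3B}\,\mathcal J,\qquad
\mathcal J=\sum\int d\tau\,\frac{\bar\varrho}{\varrho}\,e^{i\Theta}\,\frac{\zeta^2X_0-2P\zeta X_1+P^2X_2}{\Phi_2(r_+)}, \tag{N3}
$$

where

$$
\begin{aligned}
X_0&=S\,(\Phi_2-2\varrho\Delta\Phi_1),\\
X_1&=[S_1+i\sigma(\bar\varrho-\varrho)S]\,\Phi_1-(\varrho+\bar\varrho)S_1\Delta\Phi,\\
X_2&=(S_2-2i\sigma\varrho S_1)\,\Phi .
\end{aligned}\tag{N4}
$$

The phase is $\Theta=\omega t-m\phi-\vartheta$. By the geodesic equations,

$$
\dot\Theta=\frac{K\bar P}{\Delta}+b\left(a\omega\sin\theta-\frac{m}{\sin\theta}\right). \tag{N5}
$$

For real $\omega$, the flux formulas of Teukolsky and Press [20] give

$$
\Gamma_{\ell m}=\frac{(2Mr_+)^5\,k\,(k^2+\kappa^2)(k^2+4\kappa^2)}{\omega^5|B|^2}.
$$

Eliminating $|B|$ from Eq. (N3) leaves the relation used in the theorem,

$$
D|\tilde h_{\ell m}|=\left[\frac{4\pi\Gamma_{\ell m}}{Mr_+\omega k}\right]^{1/2}|\mathcal J| . \tag{N6}
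$$

*The constant:* let $d=r_+-r_-$, so that $\Delta=d^2z(1+z)$. We have $z\le1/2$ inside the light ring, since Eq. (3) gives $g\le0$ at $z=1/2$. For real $\omega$, set $\Lambda=|\lambda+6i\omega r_c|$. The first two relations in Eq. (N1) integrate to

$$
\Phi=\frac{e^{2i\vartheta}}{\Delta^2}\int_{r_+}^r\Delta e^{-2i\vartheta}\Phi_1\,dr,\qquad
\Phi_1=\Phi_1(r_+)+\int_{r_+}^r(\lambda+6i\omega r)\Phi\,dr .
$$

A term bounded by $z^j$ in $\Phi_1$ contributes at most $z^j/[(j+2)d]$ to $\Phi$. It then contributes at most $\Lambda z^{j+1}/[(j+1)(j+2)]$ to the next iterate of $\Phi_1$. Summing the iterates gives, for $r\le r_c$,

$$
|\Phi_1|\le\mathcal B\,|\Phi_1(r_+)|,\qquad |\Phi|\le\frac{\mathcal B\,|\Phi_1(r_+)|}{2d},\qquad
\mathcal B=\sum_{j\ge0}\frac{(\Lambda z_c)^j}{j!\,(j+1)!}. \tag{N7}
$$

Next, $|\Phi_2(r_+)|=N|\Phi_1(r_+)|$ with $N=|d-2iK(r_+)|\ge d$. We also have

$$
|\Delta'-2iK|\le N+dz\,(2+4|\omega|r_c),\qquad \Delta/r\le dz,\qquad |\sigma\varrho|\le1,\qquad|\sigma(\bar\varrho-\varrho)|\le1 .
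$$

Let $s_0,s_1,s_2$ be the maxima of $|S|,|S_1|,|S_2|$, and let $y=\sqrt{z_c(1+z_c)}$. Then $|X_0|$, $\sqrt\Delta|X_1|$ and $\Delta|X_2|$ are at most $|\Phi_2(r_+)|$ times $c_0$, $c_1$ and $c_2$ respectively, where

$$
\begin{gathered}
c_0=\mathcal Bs_0\left[1+z_c(4+4|\omega|r_c+\Lambda)\right],\qquad
c_1=\mathcal By\left(s_0+\tfrac32s_1\right),\\
c_2=\mathcal By^2\left(s_1+\tfrac12s_2\right),\qquad
\mathcal C=c_0+2c_1+c_2 .
\end{gathered}\tag{N8}
$$

Since $|\bar\varrho/\varrho|=|e^{i\Theta}|=1$, this completes the proof of the theorem.

*The peak amplitude:* fix $r_1\in(r_+,r_{\rm LR})$. By Eq. (4) and the estimates above, the part sourced in $r<\min(r_1,r_c)$ obeys Eq. (6) with $g$ and $\mathcal C$ evaluated at $r_1$. Integrating over the band bounds its peak by a multiple of $\Pi$.

On $r_1\le r\le r_c$, the coefficients in Eq. (N3) are smooth in $\omega$ on the band, because $B\ne0$ there. Integrating by parts twice in $\omega$ shows that each worldline element contributes at most

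$$
C'\left(1+|u-t|/M\right)^{-2}(Q^2+|\zeta|^2)\,d\tau .
$$

The mass shell condition gives $Q^2+|\zeta|^2\le P(P+\bar P)/\Delta$ and $|b|\le(P+\bar P)/(2\sqrt\Delta)$. Together with $2a\sqrt\Delta\le r^2+a^2$, the latter implies

$$
\dot t=\frac{(r^2+a^2)(P+\bar P)}{2\Delta}+ab\sin\theta\ge\frac{r^2(P+\bar P)}{4\Delta}.
$$

Hence $(Q^2+|\zeta|^2)\,d\tau\le4P\,dt/r_1^2$. By the lemma, the sum of $P$ at each $t$ is at most $\Pi$. The integral over $t$ converges uniformly in $u$, which proves the corollary.

*The extremal plunge:* the ISCO plunge obeys $\dot r=-r^2\sqrt{2/(3r_I)}\,(r_I/r-1)^{3/2}$ [21], with $r_I-1\simeq(2\epsilon^2)^{1/3}$. As $\epsilon\to0$ at fixed $z$ and $k/\kappa$,

$$
\begin{gathered}
b=1/\sqrt3,\qquad \zeta=-ib,\qquad \dot z=-b,\\
P=4\epsilon bz,\qquad \bar P=4\epsilon b(1+z),\qquad K=\epsilon\,(k/\kappa+2mz).
\end{gathered}
$$

The fundamental mode has $-ik/\kappa=\alpha-1$ and $\delta^2=m^2-\lambda-9/4$. I neglect a log-periodic shift of $k/\kappa$ of order $e^{-\pi(m+\delta)}\approx3\times10^{-6}$ [19]. Equation (N5) then gives $e^{i\Theta}\propto z^{\alpha-1}e^{-3imz/2}$.

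Because $(\alpha+1)(\beta-1)=\lambda+3im$, Eq. (N1) is solved by

$$
\Phi=(1+z)^{\beta-2},\qquad \Phi_1=2\epsilon(\alpha+1)(1+z)^{\beta-1},\qquad \Phi_2=4\epsilon^2\alpha(\alpha+1)(1+z)^\beta . \tag{N9}
$$

The QNM amplitude is the residue of Eq. (N3) at the zero of $B$, so it is proportional to $\mathcal J$. Inserting Eq. (N9) gives Eq. (9).

The earlier part of the plunge does not contribute in the limit. From $z\gg1$ back to the ISCO, the phase advances at the nonzero rate $\dot\Theta\simeq3mb/2$. The modulus of the integrand is $O(1/z)$ and decays slowly toward the past. One integration by parts then bounds the contribution of $z>Z$ by $O(1/Z)$.

For $\ell=m=2$, Leaver's series [22] is $S\propto e^{\cos\theta}\sum_ja_j(1+\cos\theta)^{j+2}$, with

$$
2(j+1)(j+5)\,a_{j+1}=[\,j(j+1)-\lambda-6\,]\,a_j+2j\,a_{j-1}.
$$

The convergent solution has $\lambda=-2.4563$ and $a_j=1,\,-0.35437,\,0.10613,\,-0.02754,\,0.00631,\,-0.00129,\dots$. On the equator $S_1=\partial_\theta S-S$ and $S_2=-\lambda S-2S_1$, so $S_1/S=-3.719$ and $S_2/S=9.895$. The bracket in Eq. (9) becomes

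$$
(0.747+0.102i)+(-0.758+22.316i)\,w-(39.58+29.75i)\,w^2 .
$$

The complete integral of the $w^j$ term is $J_j=\Gamma(\alpha+j)\,\mathsf U(\alpha+j,1+2i\delta,3i)$, where $\mathsf U$ is Tricomi's function. Its Kummer series give

$$
J_0=1.904-0.472i,\qquad J_1=0.411-0.235i,\qquad J_2=0.130-0.144i,
$$

so that $I(\infty)=-3.02+11.03i$. As a check, eliminate $J_0$ with the contiguous relation $\alpha J_0=(2-i)J_1-(1-\beta)J_2$. The result is proportional to the Whittaker combination in Eq. (80) of Ref. [18], which governs the flux from the ISCO.

For the inner part, integrate the Taylor series of the integrand term by term:

$$
\begin{aligned}
z_{\rm LR}^{-\alpha}I(z_{\rm LR})={}&(1.500+0.051i)+(-0.023+1.189i)-(0.151+0.155i)\\
&+(0.028+0.008i)+(-0.003+0.001i)+\dots
\end{aligned}
$$

The sum has modulus $1.738$, and $|z_{\rm LR}^\alpha|=0.2781$. This gives Eq. (10).

*The extremal peak ratio:* for real $\omega$ in the band and $z\le z_{\rm LR}$, write $\mathcal J=\int f e^{i\Theta}dz$. Equations (N1) and (N7) show that, in units of $|\Phi_1(r_+)|$, the quantities $\Phi_1$, $\partial_z\Phi_1$ and $\epsilon\Phi$ are $O(1)$, while $z\,\partial_z\Phi=O(N/\epsilon^2)$. Since $P=O(\epsilon z)$, both $f$ and $\partial_zf$ are bounded uniformly in $\epsilon$ and $\omega$.

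Equation (N5) gives $z\,d\Theta/dz=-(k/\kappa)A(z)+O(z)$, where $A$ is smooth and tends to one as $\epsilon\to0$. Integrating by parts for large $|k|/\kappa$ yields $|\mathcal J|\lesssim\kappa/(\kappa+|k|)$.

The near-extremal greybody factor of this harmonic obeys $|\Gamma_{22}|\lesssim\min(1,|k|/\kappa)$ [20,23]. Equation (N6) then gives

$$
D\sup_u|\hat h^{\rm in}_{22}|\lesssim\int\frac{\kappa\,dk}{(\kappa+|k|)^{3/2}}=O(\epsilon^{1/2}).
$$

At early times the full waveform tends to the monochromatic ISCO signal, whose amplitude the filter preserves. That amplitude scales as $\epsilon^{1/3}$ [18], with a coefficient that is nonzero because $I(\infty)\ne0$. Dividing the two estimates gives Eq. (11).

## References

[1] S. A. Teukolsky, Astrophys. J. **185**, 635 (1973).

[2] M. Sasaki and H. Tagoshi, Living Rev. Rel. **6**, 6 (2003).

[3] S. Ma et al., Phys. Rev. D **106**, 084036 (2022).

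[4] N. Oshita, S. Ma, Y. Chen, and H. Yang, arXiv:2509.09165.

[5] N. Lu, S. Ma, O. J. Piccinni, Y. Chen, and L. Sun, Nature **655**, 71 (2026).

[6] M. H.-Y. Cheung, arXiv:2608.29466.

[7] L. Vélez-Tartajo, V. Cardoso, and J. Redondo-Yuste, arXiv:2611.31381.

[8] Y. Mino and J. Brink, Phys. Rev. D **78**, 124015 (2008).

[9] A. Laeuger et al., arXiv:2611.03632.

[10] K. Kubota, Y. Manita, H. Motohashi, and D. Watarai, arXiv:2609.07326.

[11] M. Della Rocca and A. Kuntz, arXiv:2612.02615.

[12] M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. **62**, 859 (2009).

[13] L. Andersson, P. Blue, and J. Joudioux, arXiv:1612.09304.

[14] L. Andersson, S. Ma, C. Paganini, and B. F. Whiting, J. Math. Phys. **58**, 072501 (2017); R. Teixeira da Costa, Commun. Math. Phys. **378**, 705 (2020).

[15] E. Barausse et al., arXiv:2106.09721; E. Barausse, arXiv:2610.12082.

[16] S. Hadar, A. P. Porfyriadis, and A. Strominger, arXiv:1403.2797.

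[17] G. Compère, K. Fransen, T. Hertog, and J. Long, arXiv:1712.07130.

[18] S. E. Gralla, A. P. Porfyriadis, and N. Warburton, arXiv:1506.08496.

[19] H. Yang et al., Phys. Rev. D **88**, 044047 (2013).

[20] S. A. Teukolsky and W. H. Press, Astrophys. J. **193**, 443 (1974).

[21] A. Mummery and S. Balbus, Phys. Rev. Lett. **129**, 161101 (2022).

[22] E. W. Leaver, Proc. R. Soc. Lond. A **402**, 285 (1985).

[23] A. A. Starobinsky and S. M. Churilov, Sov. Phys. JETP **38**, 1 (1974).
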